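\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\df}{def}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\title{Layered Families, Missing Faces and Linear Diameter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A layered family of $d$-sets on $n$ vertices which generates a flag complex is shown to have at most $n-d+1$ layers. This is the extension of the Adiprasito--Benedetti theorem to layerings conjectured by Benedetti and Menara. Beyond the flag case, if every vertex lies in at most $D$ missing faces of size at least three, then there are at most $42D^{5+\log_2D}\,n$ layers. Hence normal complexes with bounded $D$ have linear diameter, uniformly in the dimension.
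\end{abstract}

\section{Introduction}\label{sec:intro}
The Hirsch bound $n-d$ on the diameter of a $d$-polytope with $n$ facets was disproved by Santos \cite{Santos-counter}, and no polynomial substitute is known. Larman's upper bound \cite{Larman} is linear in $n$ but exponential in $d$, and that of Kalai and Kleitman \cite{KK} is quasi-polynomial. In contrast, Adiprasito and Benedetti \cite{AB} proved that the Hirsch bound holds for simple polytopes whose dual complex is flag.

The two general bounds use very little of the structure of a polytope: they hold for the layered families of Eisenbrand, H\"ahnle, Razborov and Rothvo{\ss} \cite{EHRR}. We will show that the same is true of the flag bound, and that a linear bound persists when each vertex takes part in few violations of flagness.

A \emph{missing face} of a simplicial complex $\Delta$ is an inclusion-minimal set of vertices which is not a face. Call it \emph{large} if it has at least three elements. Thus $\Delta$ is \emph{flag} if it has no large missing faces. A pure complex is \emph{normal} if for every face $S$, including $S=\emptyset$, the facets containing $S$ induce a connected subgraph of the dual graph. Its \emph{diameter} is that of the dual graph.

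Let $d\geq1$. A \emph{layered family} is a sequence $\cL_1,\dots,\cL_\ell$ of pairwise disjoint, nonempty, finite collections of $d$-sets, such that for every set $S$
$$I(S):=\{t:\ S\subseteq F\text{ for some }F\in\cL_t\}$$
is an interval of integers, possibly empty. It \emph{generates} the complex $\Delta=\{S: I(S)\neq\emptyset\}$. Grouping the facets of a normal complex by their distance from a fixed facet gives a layered family. In general, however, the layers need not be related to the dual graph, and links in $\Delta$ may be disconnected. There are layered families on $n$ vertices with $\Omega(n^2/\log n)$ layers \cite{EHRR}.

Benedetti and Menara \cite{BM} conjectured that the Adiprasito--Benedetti theorem extends to all layerings of flag families. We take a flag family to be one which generates a flag complex. The Kalai--Kleitman recursion passes to runs of consecutive layers, which need not generate flag complexes, so we prove the bound for such runs as well.

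\begin{theorem}\label{thm:flag}
Let $\cL_1,\dots,\cL_\ell$ be a layered family of $d$-sets on $n$ vertices which generates a flag complex. Then:

(a) One can choose $F_t\in\cL_t$, $1\leq t\leq\ell$, so that $F_s\cap F_u\subseteq F_t$ whenever $s<t<u$.

(b) A run of consecutive layers which involves $m$ vertices has at most $m-d+1$ layers. In particular, $\ell\leq n-d+1$.
\end{theorem}

The layers $\cL_t=\{\{t,\dots,t+d-1\}\}$ attain this bound.

We deduce Theorem \ref{thm:flag} from a statement which assumes neither layers nor purity. A \emph{connected labeling} is a finite graph $G$ with a finite set $F(v)$ attached to each node $v$, such that for every set $S$, including $S=\emptyset$, the nodes with $S\subseteq F(v)$ induce a connected or empty subgraph $G_S$. Its complex is $\{S: G_S\neq\emptyset\}$. (When the labels are distinct $d$-sets this is the base abstraction of \cite{EHRR}.) A walk $v_0,\dots,v_k$ is \emph{non-revisiting} if $\{j: x\in F(v_j)\}$ is an interval for every $x$.

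\begin{theorem}\label{thm:walk}
If the complex of a connected labeling is flag, then any two nodes are joined by a non-revisiting walk.
\end{theorem}

We now allow large missing faces. Several bounds are known for normal $(d-1)$-complexes which are close to being flag. Sharpening a bound of Novik \cite[Theorem 3.9]{LMS}, Benedetti and Menara proved that the diameter is at most $2^p(n-d)$ if the links of all faces with at least $p$ vertices are flag. They also proved that it is less than $2^g(n-d+1)$ if all pairwise intersections of missing faces, large or not, lie in one set of $g$ vertices \cite[Main Theorems B and C]{BM}. A single missing triangle can force $p\geq d-1$, and $g$ can equal $n$ already in the flag case.

We measure instead how much each vertex is affected. A \emph{cover} for $\Delta$ is a family $\cZ$ of sets of vertices such that, for every large missing face $M$ and all distinct $x,y\in M$, some $Z\in\cZ$ satisfies $\{x,y\}\subseteq Z\subseteq M$. The \emph{defect} $\df(\Delta)$ is the least $D$ for which there is a cover with every vertex in at most $D$ members. So $\df(\Delta)=0$ if and only if $\Delta$ is flag. Taking for $\cZ$ the large missing faces, or the pairs contained in them, we see that $\df(\Delta)\leq D$ in each of the following cases:
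\begin{itemize}
\item every vertex lies in at most $D$ large missing faces, of any sizes;
\item every vertex shares a large missing face with at most $D$ other vertices.
\end{itemize}
Missing edges are not restricted, and always $\df(\Delta)\leq n-1$.

Let $L(D)$ be the maximal number of layers of a layered family on at most $D$ vertices. The Kalai--Kleitman bound states that a layered family of $d$-sets on $m$ vertices has at most $m^{1+\log_2d}$ layers; see \cite{EHRR} and \cite[Theorem 3.12]{Santos-survey}. Hence $L(D)\leq D^{1+\log_2D}$.

\begin{theorem}\label{thm:defect}
Let $D\geq1$ be an integer. If a layered family on $n$ vertices generates a complex of defect at most $D$, then its number of layers satisfies
$$\ell\ \leq\ 42\,D^4L(D)\,n\ \leq\ 42\,D^{5+\log_2D}\,n.$$
\end{theorem}

\begin{corollary}\label{cor:normal}
Let $D\geq1$ be an integer. A normal $(d-1)$-complex with $n$ vertices and defect at most $D$ has diameter at most $84\,D^{5+\log_2D}(n-d)$.
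\end{corollary}

In particular this applies to the graphs of simple polytopes. The bound is linear for fixed $D$ and polynomial for $D\leq 2^{O(\sqrt{\log n})}$. For $D=n-1$, where there is no hypothesis left, it is $n^{\log_2n+O(1)}$. The first inequality in Theorem \ref{thm:defect} is optimal up to a factor $O(D^5)$.

Theorems \ref{thm:walk} and \ref{thm:flag} are proved in Section \ref{sec:walks}. Theorem \ref{thm:defect} and its corollary are proved in Section \ref{sec:defect}, which does not use the results of Section \ref{sec:walks}. Section \ref{sec:L} treats optimality and a variant in which missing faces are counted at edges.

\section{Around non-revisiting walks}\label{sec:walks}
We first prove Theorem \ref{thm:walk}, and then apply it to layered families and to non-simple polytopes. Walking towards a set of vertices by recursion in links is the method of combinatorial segments of \cite{AB}; see also \cite{LMS}. What we add is an induction which needs neither purity nor connectivity of links. Case 1 below is where it passes between components of a link.

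For a set $Y$ of vertices of $\Delta$ let
$$N(Y)=\{z:\ \{y,z\}\in\Delta\text{ for some }y\in Y\}.$$
Note that $Y\subseteq N(Y)$. We write $N(y)$ for $N(\{y\})$.

Two operations turn a connected labeling with a flag complex $\Delta$ into one whose complex has fewer vertices. We may \emph{delete} a nonempty set of vertices from all labels, which replaces $\Delta$ by an induced subcomplex. We may also \emph{pass to the link} of a vertex $x$, namely restrict to $G_{\{x\}}$ and delete $x$, which replaces $\Delta$ by $\lk(x,\Delta)$. Both complexes are flag (for links see e.g.\ \cite[Lemma 2.3]{Nevo}).

Say that a walk with last node $v$ \emph{settles at} $x$ if it is non-revisiting, $x\in F(v)$, and every element of $N(x)$ which occurs in a label along the walk belongs to $F(v)$.

\begin{lemma}\label{lem:concat}
Let $P$ be a walk which ends at $v$ and settles at $x$. Let $Q$ be a non-revisiting walk in $G_{\{x\}}$ which starts at $v$. Then the concatenation $PQ$ is non-revisiting.
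\end{lemma}
\begin{proof}
A vertex $z$ which occurs along $Q$ lies in $N(x)$. If it also occurs along $P$, then $z\in F(v)$. Its occurrences then form a final segment of $P$ followed by an initial segment of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
We use induction on the number $n$ of vertices of the complex $\Delta$, and prove the following statement together with the theorem.
\begin{itemize}
\item[$(*)$] For every node $u$ and every nonempty set $Y$ of vertices of $\Delta$, there is a walk from $u$ which settles at some $y\in Y$, and on which only the last label meets $Y$.
\end{itemize}
For $n=0$ there is nothing to prove, as $G$ is connected. Let $n>0$. We prove $(*)$ by downward induction on $|Y|$. The full vertex set falls under Case 1.

\emph{Case 1: $N(Y)=Y$.} Delete $Y$ from all labels. In the new labeling, the theorem gives a non-revisiting walk from $u$ to a node whose original label meets $Y$. Stop this walk at the first such node $v$. Elements of $Y$ occur only in the last label, so the walk is non-revisiting for the original labels too. It settles at any $y\in Y\cap F(v)$, because $N(y)\subseteq Y$.

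\emph{Case 2: $N(Y)\neq Y$.} Apply $(*)$ to the larger set $N(Y)$. We get a walk $P$ from $u$ to a node $v$, which settles at some $x\in N(Y)$, and on which only the last label meets $N(Y)$. If $F(v)$ contains some $y\in Y$, then $P$ settles at $y$, since $N(y)\subseteq N(Y)$, and we are done.

Otherwise $x\notin Y$, and $Y'=Y\cap N(x)$ is a nonempty set of vertices of $\lk(x,\Delta)$. Pass to the link of $x$ and apply $(*)$ to $v$ and $Y'$. This gives a walk $Q$ in $G_{\{x\}}$, from $v$ to a node $w$, which settles in the link at some $y\in Y'$. By Lemma \ref{lem:concat}, $PQ$ is non-revisiting. All labels along $Q$ are contained in $N(x)$, so only the last label of $PQ$ meets $Y$.

Let $z\in N(y)$ occur along $PQ$. As $z\in N(Y)$, it can occur along $P$ only in the last label. So it occurs along $Q$, and $z\in N(x)$. If $z\in\{x,y\}$ then $z\in F(w)$. Otherwise $x,y,z$ are pairwise adjacent, and flagness gives $\{y,z\}\in\lk(x,\Delta)$. Again $z\in F(w)$, by the choice of $Q$. Thus $PQ$ settles at $y$, and $(*)$ is proved.

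Now let $u,w$ be any two nodes. Suppose first that $F(w)$ has an element $y$. By $(*)$ there is a walk from $u$ to some node $v$ which settles at $y$. The theorem, applied in the link of $y$, gives a non-revisiting walk from $v$ to $w$ in $G_{\{y\}}$, and Lemma \ref{lem:concat} applies. If $F(w)=\emptyset$, take any walk from $u$ to $w$. If all its labels are empty we are done. Otherwise, replace its part up to the last nonempty label by a non-revisiting walk with the same ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Let the nodes of $G$ be the sets of the family, each labeled by itself. Join two of them if they lie in the same layer or in consecutive layers. As each $I(S)$ is an interval, this is a connected labeling. Take a non-revisiting walk from a member of $\cL_1$ to a member of $\cL_\ell$, and let $F_t$ be its first node in $\cL_t$. The nodes $F_1,\dots,F_\ell$ appear on the walk in this order, which proves (a).

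Since $F_t$ and $F_{t+1}$ are distinct $d$-sets, $F_{t+1}$ has a vertex outside $F_t$. By (a) this vertex is outside $F_1,\dots,F_t$. So any $k$ consecutive layers involve at least $d+k-1$ vertices, which proves (b).
\end{proof}

\begin{corollary}
Let $P$ be a $d$-polytope with $n$ facets, not necessarily simple, in which any pairwise intersecting facets have a common point. Then the graph of $P$ has diameter at most $n-d$.
\end{corollary}
\begin{proof}
Label each vertex of $P$ by the set of facets containing it. Graphs of faces are connected, so this is a connected labeling, and its complex is flag by assumption. Take a non-revisiting walk between two given vertices. It starts on at least $d$ facets, and each step enters a facet which was not visited before.
\end{proof}

\section{Around $\df(\Delta)$}\label{sec:defect}
Throughout this section $\cL_1,\dots,\cL_\ell$ is a layered family of $d$-sets on $n$ vertices, $\Delta$ is its complex, and $\cZ$ is a cover with every vertex in at most $D$ members, $D\geq1$. We write $S+x$ for $S\cup\{x\}$, and $N(x)=\{z:\{x,z\}\in\Delta\}$ as before.

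We will arrange the layers in a rooted tree, in which each branch shares at most $D$ relevant vertices with the later ones. The bound $L(D)$ is used only on branches where at most $D$ relevant vertices are left.

A \emph{piece} is a triple $\nu=(S,J,b)$, where $J\subseteq I(S)$ is a nonempty interval, $b\notin S$, $S+b\in\Delta$, and
$$\min I(S+b)=\max J+1 .$$
We call $b$ the \emph{target}. We also admit one piece without a target, the \emph{root}, for which $S=\emptyset$ and $J=[1,\ell]$. We write $S(\nu),J(\nu),b(\nu)$ when needed. The \emph{active} vertices of $\nu$ form the set
$$A(\nu)=\{x\notin S:\ I(S+x)\cap J\neq\emptyset\}.$$
Note that $b\notin A(\nu)$, and that $A(\nu)\neq\emptyset$ because $|S|<d$. The collections $\{F\setminus S: S\subseteq F\in\cL_t\}$, $t\in J$, form a layered family on $A(\nu)$. Hence
\begin{equation}\label{eq:active}
|J(\nu)|\leq L(|A(\nu)|).
\end{equation}

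Let $\nu$ be a piece with $J=[p,q]$. We split it in three steps.

\emph{Step 1.} Put $T_{p-1}=S$. For $t=p,\dots,q$, choose an inclusion-maximal set $T_t\supseteq T_{t-1}$ with
$$t\in I(T_t)\quad\text{and}\quad T_t+b\in\Delta .$$
This is possible because $T_{t-1}$ itself satisfies both conditions. For $t=p$ this is clear. For $t>p$, the interval $I(T_{t-1})$ contains $t-1$, and also the nonempty set $I(T_{t-1}+b)\subseteq I(S+b)$, which lies beyond $q$. So it contains $t$. For the root, put instead $T_t=\emptyset$ for all $t$.

\emph{Step 2.} Choose $F(\nu)\in\cL_q$ containing $T_q$, and let $r$ be the least $t\in J$ with $T_t=T_q$. Put $S_t=T_t$ for $p-1\leq t<r$. For $t=r,\dots,q$, choose an inclusion-maximal set $S_t$ with
$$S_{t-1}\cup T_q\subseteq S_t\subseteq F(\nu)\quad\text{and}\quad t\in I(S_t).$$
Here $S_{t-1}\cup T_q$ is a candidate. For $t=r$ it equals $T_r$, and for $t>r$ it equals $S_{t-1}$, whose interval contains $t-1$ and $q$.

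The sets $S_t$ increase with $t$, and $T_t\subseteq S_t$. We have $S_q=F(\nu)$, and $S_t\neq F(\nu)$ for $t<q$, as $I(F(\nu))=\{q\}$. If $r>p$ then $S_{r-1}=T_{r-1}\subsetneq T_r\subseteq S_r$.

\emph{Step 3.} Let $J_1<\dots<J_s$ be the maximal intervals of $[p,q-1]$ on which $S_t$ is constant ($s=0$ if $p=q$). Each lies either in $[p,r-1]$ or in $[r,q-1]$; call it \emph{early} or \emph{late} accordingly. Let $t=\max J_i$. Choose $b_i\in T_{t+1}\setminus T_t$ if $J_i$ is early, and $b_i\in S_{t+1}\setminus S_t$ if it is late. By the preceding paragraph these differences are nonempty. Clearly $t+1\in I(S_t+b_i)$, while $t\notin I(S_t+b_i)$ by the maximality in Step 1 or in Step 2, respectively. So $\nu_i=(S_t,J_i,b_i)$ is a piece.

We call $\nu_1,\dots,\nu_s$ the \emph{children} of $\nu$, in this order, and put
$$W(\nu)=A(\nu_1)\cup\dots\cup A(\nu_s).$$
Starting from the root and splitting repeatedly we get a tree. From now on, pieces are nodes of this tree. The intervals of the children of $\nu$ partition $J(\nu)\setminus\{q\}$, so the subtree of $\nu$ has exactly $|J(\nu)|$ nodes. In particular, there are $\ell$ pieces.

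\begin{lemma}\label{lem:split}
Let $\nu$ be a piece with children $\nu_1,\dots,\nu_s$. Then:

(a) $S(\nu)\subseteq S(\nu_i)$ and $A(\nu_i)+b_i\subseteq A(\nu)$. If $i<j$ then $S(\nu_i)+b_i\subseteq S(\nu_j)$.

(b) If $i<j$, and $J_i,J_j$ are both early or both late, then $b_j\notin A(\nu_i)$.

(c) $W(\nu_i)\subsetneq W(\nu)$.
\end{lemma}
\begin{proof}
Part (a) is immediate from the construction. For (b), suppose that $t\in J_i\cap I(S_t+b_j)$. By (a), $b_j\notin S_t$. In the early case $S_t=T_t$ and $T_t+b_j+b\subseteq T_q+b\in\Delta$, contradicting the maximality of $T_t$. In the late case $S_t+b_j\subseteq F(\nu)$, contradicting the maximality of $S_t$.

For (c), note that $W(\mu)\subsetneq A(\mu)$ for every piece $\mu$. This is clear if $\mu$ has no children. Otherwise, by (a), the target of its first child is active in $\mu$ and in none of its children. Thus $W(\nu_i)\subsetneq A(\nu_i)\subseteq W(\nu)$.
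\end{proof}

By (a), $A(\mu)\subseteq W(\nu)$ whenever $\mu$ is a proper descendant of $\nu$. Say that $\mu$ \emph{follows} $\nu$ if $\mu$ is a later sibling of $\nu$ or a descendant of one. In this case $b(\nu)\in S(\mu)$, and therefore
\begin{equation}\label{eq:follows}
F(\mu)\cup A(\mu)\cup\{b(\mu)\}\subseteq N(b(\nu))\quad\text{and}\quad b(\mu)\neq b(\nu).
\end{equation}
For a piece $\nu$ other than the root, put $E(\nu)=W(\nu)\cap N(b(\nu))$. By (\ref{eq:follows}), these are the only vertices of $W(\nu)$ which can be active in a piece following $\nu$.

\begin{lemma}\label{lem:E}
$|E(\nu)|\leq D$.
\end{lemma}
\begin{proof}
Let $b=b(\nu)$ and $y\in E(\nu)$. Then $y\neq b$, as $b\notin A(\nu)$. Since $y$ is active in a child of $\nu$, there is $t$ with $y\notin S_t$ and $t\in I(S_t+y)\subseteq I(T_t+y)$. By the maximality of $T_t$, the set $T_t+y+b$ is not a face. Let $M$ be a missing face contained in it. Both $T_t+y$ and $T_t+b$ are faces, so $y,b\in M$. Also $\{y,b\}\in\Delta$, so $M$ is large. Choose $Z\in\cZ$ with $\{y,b\}\subseteq Z\subseteq M$.

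The face $T_q+b$ contains $M\setminus\{y\}$, so it does not contain $y$. Hence $Z\setminus(T_q+b)=\{y\}$, and $Z$ determines $y$. At most $D$ members of $\cZ$ contain $b$.
\end{proof}

Call $\nu$ \emph{heavy} if $|W(\nu)|>D$, and \emph{light} otherwise. By Lemma \ref{lem:split}(c), all ancestors of a heavy piece are heavy.

\begin{lemma}\label{lem:heavy}
There are at most $2n$ heavy pieces.
\end{lemma}
\begin{proof}
Put $u(\nu)=|W(\nu)|-D$. We show by induction that the subtree of a heavy piece $\nu$ contains at most $2u(\nu)-1$ heavy pieces. Let $\mu_1,\dots,\mu_m$ be the heavy children of $\nu$, in order. The claim is clear for $m=0$. For $m=1$ it follows from $u(\mu_1)\leq u(\nu)-1$, which is Lemma \ref{lem:split}(c).

Let $m\geq2$. By (\ref{eq:follows}), the sets
$$W(\mu_1)\setminus E(\mu_1),\ \dots,\ W(\mu_{m-1})\setminus E(\mu_{m-1}),\ W(\mu_m)$$
are pairwise disjoint subsets of $W(\nu)$. So Lemma \ref{lem:E} gives $\sum_ju(\mu_j)\leq u(\nu)$. The number of heavy pieces in the subtree is then at most $1+\sum_j(2u(\mu_j)-1)\leq2u(\nu)-1$.
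\end{proof}

To count the remaining pieces, we give a \emph{mark} to each piece $\mu=(S,J,b)$ other than the root. The facet $F(\mu)$ contains $S$ and lies in a layer of $J$, so it does not contain $b$. Thus $F(\mu)+b$ contains a missing face $M$, and $b\in M$. As $S+b\in\Delta$, this missing face also contains a vertex $y\in F(\mu)\setminus S\subseteq A(\mu)$.
\begin{itemize}
\item If $M=\{y,b\}$, the mark of $\mu$ is the vertex $y$. Then $y\in A(\mu)\setminus N(b)$.
\item Otherwise choose $Z\in\cZ$ with $\{y,b\}\subseteq Z\subseteq M$, and let the mark be the pair $(b,Z)$. Then $b\in Z$, $Z\setminus\{b\}\subseteq F(\mu)$, and $Z$ meets $A(\mu)$.
\end{itemize}
There are at most $(D+1)n$ possible marks.

\begin{lemma}\label{lem:siblings}
Among the children of a piece $\nu$, each vertex is the mark of at most one, and each $Z\in\cZ$ appears in the marks of at most two. Consequently, if $\nu$ is light then $|J(\nu)|\leq4D^2L(D)$.
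\end{lemma}
\begin{proof}
Let $i<j$. If the mark of $\nu_i$ is a vertex $y$, then $y\notin N(b_i)$. By (\ref{eq:follows}), $y\notin A(\nu_j)$, so $y$ is not the mark of $\nu_j$. If $Z$ appears in the marks of both $\nu_i$ and $\nu_j$, then $b_j\in Z\setminus\{b_i\}\subseteq F(\nu_i)$ and $b_j\notin S(\nu_i)$, so $b_j\in A(\nu_i)$. By Lemma \ref{lem:split}(b), one of $J_i,J_j$ is early and the other is late. This proves the first assertion.

The mark of a child is either a vertex of $W(\nu)$ or involves a set $Z$ which meets $W(\nu)$. So a light piece has at most $D+2D^2\leq3D^2$ children. Each of them has at most $D$ active vertices, and (\ref{eq:active}) gives $|J(\nu)|\leq1+3D^2L(D)$.
\end{proof}

\begin{lemma}\label{lem:frontier}
The set $\cP$ of light pieces with a heavy parent has at most $10D^2n$ elements.
\end{lemma}
\begin{proof}
No member of $\cP$ is an ancestor of another, so their intervals are disjoint. Order them from left to right. A \emph{repetition} is a pair $\mu<\mu'$ in $\cP$ with the same mark, such that no member of $\cP$ between them has this mark. Then $|\cP|$ is at most $(D+1)n$ plus the number of repetitions.

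Given a repetition, let $\nu$ be the child of the lowest common ancestor of $\mu$ and $\mu'$ whose subtree contains $\mu$. Then $\mu'$ follows $\nu$. Also, $\mu$ is the last member of $\cP$ with its mark in the subtree of $\nu$. So $\nu$ and the mark determine the repetition.

We claim that $\nu\neq\mu$. If the mark is a vertex $y$, then $y\notin N(b(\mu))$, while $y\in A(\mu')\subseteq N(b(\nu))$. If the mark is a pair, then $b(\mu)=b(\mu')\neq b(\nu)$. Thus $\nu$ is a proper ancestor of $\mu$. It is therefore heavy, and $A(\mu)\subseteq W(\nu)$.

Fix $\nu$. We count its repetitions in three cases, using Lemma \ref{lem:E} and (\ref{eq:follows}) for $\mu'$.
\begin{itemize}
\item \emph{The mark is a vertex $y$.} Then $y\in A(\mu)\cap A(\mu')\subseteq E(\nu)$. There are at most $D$ such repetitions.
\item \emph{The mark is $(b,Z)$, and $\mu$ is not a child of $\nu$.} Then $b=b(\mu)$ is active in the parent of $\mu$, which is a proper descendant of $\nu$, so $b\in W(\nu)$. Also $b=b(\mu')\in N(b(\nu))$. Hence $b\in E(\nu)$, and there are at most $D^2$ such repetitions.
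\item \emph{The mark is $(b,Z)$, and $\mu$ is a child of $\nu$.} Take $y\in Z\cap A(\mu)$. Then $y\in W(\nu)$ and $y\in Z\setminus\{b\}\subseteq F(\mu')\subseteq N(b(\nu))$. So $Z$ meets $E(\nu)$, which leaves at most $D^2$ choices of $Z$. By Lemma \ref{lem:siblings} there are at most $2D^2$ such repetitions.
\end{itemize}
By Lemma \ref{lem:heavy}, $|\cP|\leq(D+1)n+2n(D+3D^2)\leq10D^2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
If the root is light, then $\ell\leq4D^2L(D)$ by Lemma \ref{lem:siblings}. Otherwise every piece is heavy or lies in the subtree of a member of $\cP$. The last three lemmas give
$$\ell\ \leq\ 2n+10D^2n\cdot4D^2L(D)\ \leq\ 42D^4L(D)\,n .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Let $F\neq F'$ be facets of the normal complex $\Delta$. Put $\sigma=F\cap F'$ and $\Delta'=\lk(\sigma,\Delta)$, which is normal as well.

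Let $M'$ be a large missing face of $\Delta'$. Then $M'\cup\sigma$ contains a missing face $M$ of $\Delta$, and $M\setminus\sigma=M'$ by the minimality of $M'$. So restricting the members of a cover for $\Delta$ to the vertices of $\Delta'$ gives a cover for $\Delta'$, and $\df(\Delta')\leq D$.

Let $n'$ be the number of vertices of $\Delta'$ and $d'=d-|\sigma|$. The facets $F\setminus\sigma$ and $F'\setminus\sigma$ are disjoint, so $n'\geq2d'$, and hence $n'\leq2(n'-d')\leq2(n-d)$. Layer the facets of $\Delta'$ by their distance from $F\setminus\sigma$. The distance from $F$ to $F'$ is less than the number of layers, and Theorem \ref{thm:defect} applies.
\end{proof}

\section{Around $L(D)$}\label{sec:L}
The factor $L(D)$ in Theorem \ref{thm:defect} cannot be avoided.

\begin{proposition}
For $n\geq D\geq1$ there is a layered family on at most $n$ vertices, with $\lfloor n/D\rfloor L(D)$ layers, whose complex has defect less than $D$.
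\end{proposition}
\begin{proof}
Take a layered family with $L(D)$ layers on at most $D$ vertices, and concatenate $\lfloor n/D\rfloor$ copies of it on disjoint vertex sets. Every nonempty face belongs to a single copy, so the result is a layered family. The vertices of a large missing face are pairwise adjacent, so they belong to a single copy too. Thus each vertex shares a large missing face with at most $D-1$ others.
\end{proof}

So the largest number of layers for defect at most $D$ is $nL(D)$, up to a factor polynomial in $D$. In particular, the coefficient of $n$ in Theorem \ref{thm:defect} can be made polynomial in $D$ if and only if all layered families have polynomially many layers.

The same tree gives a bound when missing faces are counted at edges rather than at vertices. Like Larman's bound it is linear in $n$, but its dependence on $d$ is only quasi-polynomial.

\begin{proposition}
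Let $c\geq1$ be an integer. If a layered family of $d$-sets on $n$ vertices generates a complex in which every edge lies in at most $c$ missing faces, then it has at most $6d^2(cd)^{1+\log_2d}\,n$ layers.
\end{proposition}
\begin{proof}
The construction of the tree does not involve $\cZ$. In the proof of Lemma \ref{lem:E}, the large missing face $M$ determines $y$, and it contains an edge $\{b,z\}$ with $z\in T_q$. Hence $|E(\nu)|\leq cd$. Define heavy and light pieces with $D=cd$. Lemma \ref{lem:heavy} still holds, as its proof uses $\cZ$ only through the bound on $|E(\nu)|$.

Every piece has at most $d$ children, by Lemma \ref{lem:split}(a). A child of a light piece has at most $cd$ active vertices, so by the Kalai--Kleitman bound its interval has at most $K=(cd)^{1+\log_2d}$ elements. Thus $\ell\leq2n+2nd(1+dK)\leq6d^2Kn$.
\end{proof}

Our hypotheses bound how often large missing faces meet a vertex or an edge. A bound on their size alone does not control $|E(\nu)|$, and we do not settle the following question.

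\begin{problem}
Fix $k\geq3$. If all missing faces of the complex generated by a layered family have at most $k$ vertices, is the number of layers bounded by a polynomial in the number of vertices?
\end{problem}

\end{document}
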